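\documentclass{amsart}
\usepackage{amssymb,esint}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Removing Yang--Mills--Higgs singularities]{Removing a Codimension Four
Singular Set of a Yang--Mills--Higgs Field by the Mean Value Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Limits of Yang--Mills--Higgs fields are typically defined only outside a closed
set of finite $(n-4)$-dimensional measure. Tao and Tian showed, for pure
Yang--Mills fields, that such a set can be removed when the curvature is small
in the scale invariant Morrey norm. Smith and Uhlenbeck simplified the proof
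and allowed a bounded Higgs field. Their argument uses elliptic theory in
Morrey spaces, a maximum principle for singular subsolutions, and a Coulomb
gauge.

We prove the Smith--Uhlenbeck theorem, with its estimates, without these three
tools. The curvature and all its covariant derivatives are bounded by means of
the mean value inequality for the scalar Laplacian. A single radial gauge then
gives the smooth extension on any convex domain. The Morrey hypothesis on the
derivative of the Higgs field turns out to be unnecessary.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be open, with $n\ge4$. The Yang--Mills--Higgs
functional is
\[
\mathcal{A}(A,\Phi)=\int_\Omega |F_A|^2+|D_A\Phi|^2+Q(\Phi).
\]
The structure group $G$ is a compact matrix group with Lie algebra
$\mathfrak g$, acting isometrically on a finite dimensional inner product space
$V$. The connection $A$ is a $\mathfrak g$-valued one-form, $\Phi$ takes values
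in $V$, and $Q\colon V\to\R$ is smooth and invariant, with gradient $Q_\Phi$
and Hessian $Q_{\Phi\Phi}$. The field equations are
\begin{equation}\label{E:field}
D_A^*F_A=J(\Phi,D_A\Phi),\qquad 2D_A^*D_A\Phi=-Q_\Phi(\Phi),
\end{equation}
where $J\colon V\times V\to\mathfrak g$ is bilinear and equivariant. For
$V=\mathfrak g$ it is a multiple of the bracket. The signs and normalizations
in \eqref{E:field} will play no role.

Throughout, $\cS\subset\Omega$ is relatively closed with
$\cH^{n-4}(\cS)<\infty$, and $(A,\Phi)$ is a smooth solution of
\eqref{E:field} on $\Omega\setminus\cS$. As in \cite{SU}, we assume that $\Phi$
is bounded. We can therefore fix $Q_1,Q_2>0$ with
\begin{equation}\label{E:Q}
|\Phi|^2+|Q_{\Phi\Phi}(\Phi)|\le Q_1,\qquad |Q_\Phi(\Phi)|^2\le Q_1Q_2^2 .
\end{equation}
Write $F=F_A$ and $v=(F,D_A\Phi)$. With $\fint$ denoting an average, put
\[
[h]_{a,U}=\sup_{B_r(x)\subset U}r^a\Big(\fint_{B_r(x)}|h|^2\Big)^{1/2},
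\qquad \|h\|_{X^2(U)}=[h]_{2,U}.
\]
Constants may always depend on $n$, $G$, $V$ and $J$.

To rescale $B_\delta(y)$ to the unit ball, replace $A$, $\Phi$ and $Q(\xi)$ by
$\delta A(y+\delta x)$, $\delta\Phi(y+\delta x)$ and $\delta^4Q(\xi/\delta)$.
This preserves \eqref{E:field} and the $X^2$ norms of $F$ and $v$, and it
multiplies $v$, $Q_1$ and $Q_2$ by $\delta^2$.

Section~\ref{S:mono} recalls the monotonicity formula, which is needed only for
Corollary~\ref{C:stationary}. Section~\ref{S:kato} derives an inequality
$-\Delta w\le uw$ off $\cS$, where $w$ is essentially $|v|^{1-1/n}$.
Section~\ref{S:weak} estimates weak solutions of this inequality, and
Section~\ref{S:singular} shows that it holds weakly across $\cS$. In
Section~\ref{S:appl} these facts yield the following bounds.

\begin{theorem}\label{T:bounds}
There is $\varepsilon_0>0$, independent of $Q$, $Q_1$, $Q_2$, $\Omega$ and
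$\cS$, such that if $\|F\|_{X^2(\Omega)}\le\varepsilon_0$ and
$B_\delta(y)\subset\Omega$, then
\begin{align}
\delta^2\sup_{B_{\delta/2}(y)\setminus\cS}|v|
 &\le C(Q_1\delta^2,Q_2\delta^2),\label{E:sup}\\
\delta^2\Big(\fint_{B_{\delta/2}(y)}|v|^{2n}\Big)^{1/2n}
 &\le C(Q_1\delta^2)\big(\|v\|_{X^2(B_\delta(y))}+Q_2\delta^2\big).\label{E:L2n}
\end{align}
\end{theorem}

The same section bounds all covariant derivatives of $v$. Together with the
radial gauge of the appendix, this gives the main theorem.

\begin{theorem}\label{T:main}
Suppose that $\|F\|_{X^2(\Omega)}\le\varepsilon_0$, and let
$\Omega_0\subset\Omega$ be open and convex. Then there is a smooth map
$g\colon\Omega_0\setminus\cS\to G$ such that
$(g^{-1}dg+g^{-1}Ag,\ g^{-1}\Phi)$ extends to a smooth solution of
\eqref{E:field} on $\Omega_0$.
\end{theorem}

These statements contain Theorem~10 and the main result, Corollary~4, of Smith
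and Uhlenbeck \cite{SU}, in the numbering of the arXiv version (see
Remark~\ref{R:constants} for the constants). Those results assume in addition
that $D_A\Phi\in X^2$.

Point singularities of Yang--Mills fields in dimension four were removed by
Uhlenbeck \cite{U}. Tao and Tian \cite{TT} treated higher dimensions by an
inductive averaging of radial gauges, which leads to a Coulomb gauge in Morrey
spaces; see also \cite{Ti,MR}. The plan of bounding the curvature before
choosing any gauge is that of \cite{SU}, where the use of differential
inequalities for this purpose is credited to Otway. R\aa de \cite{R} had used an
improved Kato inequality in dimension four. The proof in \cite{SU} is the
simplest earlier one that we know. It is discussed by Donaldson \cite{D} and
adapted by Chen and Wentworth \cite{CW}, and its Coulomb gauge is used in the
recent papers \cite{CS,Ch} on isolated singularities.

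From \cite{SU} we keep the function $w$, its differential inequality, and the
idea of a radial gauge defined outside the shadow of $\cS$. The rest is
simplified in three places.
\begin{enumerate}
\item The inequality is extended across $\cS$ at the start, by a short covering
argument. This replaces a weighted gradient estimate, an eigenvalue estimate and
the singular maximum principle.
\item Higher integrability comes from one application of the mean value formula
(Lemma~\ref{L:step}) and a geometric iteration. This replaces the
Morrey--Sobolev embeddings and the inversion of $\Delta+u$ on Morrey spaces.
\item The covering argument also bounds each $\nabla^kv$, so the radial gauge is
already smooth. This replaces the Coulomb gauge, the implicit function theorem
and the regularity theory of elliptic systems.
\end{enumerate}
The individual devices have classical antecedents, which are named where they
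occur. No result from the references is assumed in the proofs.

\section{The Monotonicity Formula}\label{S:mono}

Let $e=|F|^2+|D_A\Phi|^2+Q(\Phi)$, where $|F|^2=\sum_{i<j}|F_{ij}|^2$. Let
$\nabla$ be the covariant derivative of $A$, and $\iota_j$ contraction with
$\partial/\partial x^j$. The solution is \emph{stationary} if
$e\in L^1(\Omega)$ and, for all $X\in C_c^\infty(\Omega,\R^n)$,
\begin{equation}\label{E:stationary}
\int e\operatorname{div}X=2\sum_{j,k}\int\partial_jX^k
\big(\langle\iota_jF,\iota_kF\rangle+\langle\nabla_j\Phi,\nabla_k\Phi\rangle\big).
\end{equation}
The following computation goes back to Price \cite{Pr}.

\begin{proposition}\label{P:mono}
If the solution is stationary and $Q\ge0$, then $r^{4-n}\int_{B_r(y)}e$ is
nondecreasing in $r$ as long as $B_r(y)\subset\Omega$.
\end{proposition}

\begin{proof}
Take $y=0$ and $X=\chi(|x|/r)x$, where $\chi$ is smooth, nonincreasing, equal
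to $1$ near $0$ and supported in $[0,1)$. Put
$\mathcal E(r)=\int\chi(|x|/r)e$. The left side of \eqref{E:stationary} equals
$n\mathcal E-r\mathcal E'$. Since $\chi'\le0$, the right side is at most
$\int\chi\,(4|F|^2+2|D_A\Phi|^2)\le4\mathcal E$. Hence
$(r^{4-n}\mathcal E)'\ge0$. Now let $\chi$ increase to the indicator function
of $[0,1)$.
\end{proof}

\section{An Improved Kato Inequality}\label{S:kato}

In this section we work on $\Omega\setminus\cS$. Put
$\Delta_A=\sum_i\nabla_i\nabla_i$, and let $*$ stand for any equivariant
bilinear operation with constant coefficients. From
$D_A=\sum dx^i\wedge\nabla_i$ and $D_A^*=-\sum\iota_i\nabla_i$ one obtains the
Weitzenb\"ock formula
\[
D_AD_A^*+D_A^*D_A=-\Delta_A-\sum_{i,j}dx^i\wedge\iota_j\,[\nabla_i,\nabla_j],
\qquad [\nabla_i,\nabla_j]=F_{ij}.
\]
Combining it with \eqref{E:field}, $D_AF=0$ and $D_AD_A\Phi=F\Phi$ gives
\begin{align*}
\Delta_AF&=F*F+D_A\Phi*D_A\Phi+\Phi*\Phi*F,\\
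\Delta_AD_A\Phi&=F*D_A\Phi+\Phi*\Phi*D_A\Phi+\tfrac12Q_{\Phi\Phi}(\Phi)D_A\Phi .
\end{align*}
Thus, for a smooth equivariant endomorphism-valued function $L$ on $V$,
\begin{equation}\label{E:bochner}
\Delta_Av=v*v+L(\Phi)v,\qquad
|\langle\Delta_Av,v\rangle|\le C(|F|+Q_1)|v|^2 .
\end{equation}
The estimate holds because each term of $\langle\Delta_Av,v\rangle$ that is
cubic in $v$ has a factor $F$.

The next inequality is from \cite{SU}. We derive it by the usual proof of the
improved Kato inequality for Dirac operators; see \cite{CGH} for the general
theory.

\begin{proposition}\label{P:kato}
Let $f=(|v|^2+Q_2^2)^{1/2}$, $\theta=1-1/n$ and $w=f^\theta$. There is a
constant $C_0$ such that, on $\Omega\setminus\cS$,
\begin{equation}\label{E:w}
-\Delta w\le uw,\qquad\text{where } u=C_0(|F|+Q_1).
\end{equation}
\end{proposition}

\begin{proof}
Regard $v$ as a form with values in $\mathfrak g\oplus V$. The operators
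$c_i=dx^i\wedge{}-\iota_i$ are isometries of the space of such forms, and
\[
E:=\sum_ic_i\nabla_iv=(D_A+D_A^*)v
=\big(J(\Phi,D_A\Phi),\ F\Phi-\tfrac12Q_\Phi(\Phi)\big).
\]
By \eqref{E:Q}, $|E|^2\le CQ_1f^2$. At a given point, rotate the coordinates so
that $df$ is a multiple of $dx^1$. Then $|df|\le|\nabla_1v|$. Since
$c_1\nabla_1v=E-\sum_{i\ge2}c_i\nabla_iv$ is a sum of $n$ terms,
\[
|\nabla_1v|^2\le n\big(|E|^2+|\nabla v|^2-|\nabla_1v|^2\big).
\]
Hence $(1+\frac1n)|df|^2\le|\nabla v|^2+|E|^2$. By \eqref{E:bochner},
\[
f\Delta f+|df|^2=|\nabla v|^2+\langle\Delta_Av,v\rangle
\ge\big(1+\tfrac1n\big)|df|^2-C_0(|F|+Q_1)f^2 .
\]
It remains to note that
$\Delta w=\theta f^{\theta-2}\big(f\Delta f-\frac1n|df|^2\big)$.
\end{proof}

The purpose of taking $\theta<1$ is that H\"older's inequality gives
\begin{equation}\label{E:power}
[w]_{2\theta,U}\le\|f\|_{X^2(U)}^{\theta},
\end{equation}
with an exponent $2\theta$ strictly less than $2$.

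\section{Bounds for an Elliptic Inequality: Weak Subsolutions}\label{S:weak}

This section and the next concern arbitrary functions $u$ and $w$. Here
differential inequalities are meant in the sense of distributions.

\begin{theorem}\label{T:scalar}
Let $0<a<2$ and $2\le p<\infty$. There are $\eta,C>0$, depending only on $n$,
$a$ and $p$, with the following property. If $u,w\ge0$ satisfy
$-\Delta w\le uw$ on $B=B_R(z)$, with $[u]_{2,B}\le\eta$ and
$[w]_{a,B}<\infty$, then
\[
\Big(\fint_{B_{R/8}(z)}w^p\Big)^{1/p}\le CR^{-a}[w]_{a,B}.
\]
\end{theorem}

The proof is a decay iteration in the manner of Morrey and Campanato. For
related regularity criteria for $-\Delta w=w^q$, see Pacard \cite{Pa}. We start
from the classical mean value inequality.

\begin{lemma}\label{L:mean}
Let $w,\mu\in L^1_{\rm loc}(U)$, with $\mu\ge0$ and $-\Delta w\le\mu$. Put
$\mu_t(x)=\fint_{B_t(x)}\mu$. For each $\rho>0$ and almost every $x$ with
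$\overline{B_\rho(x)}\subset U$,
\begin{equation}\label{E:mean}
w(x)\le\fint_{B_\rho(x)}w+\int_0^\rho t\,\mu_t(x)\,dt .
\end{equation}
\end{lemma}

\begin{proof}
For smooth functions,
\[
\frac{d}{dt}\fint_{\partial B_t(x)}w=\frac tn\fint_{B_t(x)}\Delta w\ge-t\mu_t(x).
\]
Integrate from $0$ to $s\le\rho$, and average in $s$ with weight $s^{n-1}$. The
general case follows by mollification, since both terms on the right of
\eqref{E:mean} are convolutions with integrable kernels supported in
$\overline{B_\rho(0)}$.
\end{proof}

The next lemma is an elementary relative of Adams' estimates for Riesz
potentials \cite{A}. It needs no maximal function, because the exponents stay
away from the endpoint.

\begin{lemma}\label{L:step}
Let $p\ge2$ and $a>0$ satisfy $a(p-1)<2$. Suppose that $u,w\ge0$ and
$-\Delta w\le uw$ on $B=B_R(z)$, with $[u]_{2,B}\le\eta$ and
$[w]_{a,B}<\infty$. Then, for every ball $B_r(y)\subset B_{R/4}(z)$,
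\[
\Big(\fint_{B_r(y)}w^p\Big)^{1/p}\le C(a,p)\,(R^{-a}+\eta r^{-a})\,[w]_{a,B}.
\]
\end{lemma}

\begin{proof}
Apply \eqref{E:mean} for $x\in B_r(y)$, with $\mu=uw$ and $\rho=R/2$. The first
term is at most $(R/2)^{-a}[w]_{a,B}$. For the second, put $M=\eta[w]_{a,B}$.
By the Cauchy--Schwarz inequality,
\[
\mu_t(x)\le Mt^{-2-a}\qquad\text{whenever }B_t(x)\subset B .
\]
For $t\le r$, Fubini's theorem also gives
\[
\fint_{B_r(y)}\mu_t\le2^n\mu_{2r}(y)\le2^nMr^{-2-a}.
\]
When $t\le r$, use the first bound on $p-1$ of the factors in $\mu_t^p$ and the
second on the remaining one. When $t>r$, use only the first. For all
$t\le R/2$ this gives
\[
\Big(\fint_{B_r(y)}\mu_t^p\Big)^{1/p}\le2^nMt^{-2-a}\min(1,t/r)^{(2+a)/p}.
\]
By Minkowski's inequality, the second term of \eqref{E:mean} contributes at most
\[
2^nM\int_0^\infty t^{-1-a}\min(1,t/r)^{(2+a)/p}\,dt=CMr^{-a}.
\]
The integral converges because $0<a<(2+a)/p$.
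\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:scalar}]
By scaling, assume $B=B_1(0)$. Put $b=a/p$. Since $a<2$, Lemma~\ref{L:step}
applies with exponents $(a,2)$ on every ball $B_s(y)\subset B$. It gives
\[
[w]_{a,B_{\tau s}(y)}\le C_1(\tau^a+\eta)\,[w]_{a,B_s(y)}
\qquad(0<\tau\le\tfrac14).
\]
Fix $\tau$ with $2C_1\tau^b\le1$, and set $\eta=\tau^a$. Then
$C_1(\tau^a+\eta)\le\tau^{a-b}$. Iterating from $s=1/2$, we get
\[
[w]_{a,B_r(y)}\le Cr^{a-b}[w]_{a,B}
\qquad(y\in B_{1/2}(0),\ r\le\tfrac12).
\]
In particular $[w]_{b,B_{1/2}(0)}\le C[w]_{a,B}$. Since $b(p-1)<2$,
Lemma~\ref{L:step} now applies on $B_{1/2}(0)$ with exponents $(b,p)$. Taking
$B_r(y)=B_{1/8}(0)$ finishes the proof.
\end{proof}

\section{Bounds for an Elliptic Inequality: The Singular Set}\label{S:singular}

Sets of finite $\cH^{n-4}$ measure are removable for harmonic functions in
$L^2$; see Carleson \cite{Ca} and Harvey and Polking \cite{HP}. We need the
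version for nonnegative subsolutions. For these, only an upper bound on the
Laplacian of the cutoff is required, so we can take a minimum of cutoffs, as one
does in first order capacity arguments. Let $U\subset\Omega$ be open.

\begin{theorem}\label{T:cross}
Let $0\le w\in L^2_{\rm loc}(U)$ be smooth on $U\setminus\cS$, and suppose that
$\Delta w\ge-\mu$ there, where $0\le\mu\in L^1_{\rm loc}(U)$. Then
\[
\int_{U\setminus\cS}\phi\,\Delta w\le\int_Uw\,\Delta\phi
\qquad\text{for all }0\le\phi\in C_c^\infty(U).
\]
In particular, $-\Delta w\le\mu$ on $U$ in the sense of distributions.
\end{theorem}

\begin{proof}
We may assume that the compact set $\cS\cap\supp\phi$ is not empty. For small
$\sigma\in(0,1)$, cover it by finitely many balls $B_{r_i}(x_i)$ centered on
it, with $r_i<\sigma$ and $\sum r_i^{n-4}\le M$, where $M$ is independent of
$\sigma$. Choose smooth functions $0\le\zeta_i\le1$ that vanish on
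$B_{r_i}(x_i)$, equal $1$ outside $B_{2r_i}(x_i)$, and satisfy
$|\partial^j\zeta_i|\le Cr_i^{-j}$ for $j=1,2$. Put
\[
\psi=\min_i\,\zeta_i\phi,\qquad
h=C_\phi\max_i\,r_i^{-2}\mathbf 1_{B_{2r_i}(x_i)}.
\]
For a suitable $C_\phi$ independent of $\sigma$, we have
$\Delta(\zeta_i\phi)\le\Delta\phi+h$ for every $i$. It follows that
\begin{equation}\label{E:min}
\Delta\psi\le\Delta\phi+h
\end{equation}
as distributions. Indeed, let $N$ be the Newtonian potential with
$\Delta N=\Delta\phi+h$. The functions $\zeta_i\phi-N$ are continuous and
superharmonic, and hence so is their minimum $\psi-N$.

The support of $\psi$ is a compact subset of $U\setminus\cS$. Outside it,
$\Delta\phi+h\ge0$ almost everywhere, by \eqref{E:min}. Choose
$\chi\in C_c^\infty(U\setminus\cS)$ with $0\le\chi\le1$ and $\chi=1$ near
$\supp\psi$. Testing \eqref{E:min} against $\chi w$ gives
\[
\int\psi\,\Delta w=\int\psi\,\Delta(\chi w)\le\int\chi w\,(\Delta\phi+h)
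\le\int w\,\Delta\phi+\int wh .
\]
Now let $\sigma\to0$. We have $\int h^2\le C\sum r_i^{n-4}\le CM$. The support
of $h$ stays in a fixed compact subset of $U$ and has measure at most
$CM\sigma^4$. Therefore
\[
\int wh\le\|h\|_{L^2}\|w\|_{L^2(\supp h)}\to0 .
\]
On $U\setminus\cS$ we have $\psi\to\phi$ pointwise and
$\psi\Delta w\ge-\phi\mu$. Fatou's lemma completes the proof.
\end{proof}

\begin{remark}
The cutoffs in the arXiv version of \cite{SU} are functions of the distance to
$\cS$, and require the $r$-neighborhood of $\cS$ to have volume $O(r^4)$. For
$n>4$ this is stronger than $\cH^{n-4}(\cS)<\infty$, since a countable compact
set can have Minkowski dimension $n$. The proof above uses only the Hausdorff
measure.
\end{remark}

\begin{corollary}\label{C:cross}
Let $B_r\subset B_{2r}\Subset U$ be concentric balls.
\begin{enumerate}
\item[(a)] Let $T$ be a smooth tensor field on $U\setminus\cS$ with values in
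$\mathfrak g\oplus V$. If $|T|\le m_0$ and $|\Delta_AT|\le m_1$, then
\[
\fint_{B_r}|\nabla T|^2\le C(m_0^2r^{-2}+m_0m_1).
\]
\item[(b)] Let $0\le w\in L^2_{\rm loc}(U)$ be smooth on $U\setminus\cS$. If
$-\Delta w\le cw$ there for a constant $c\ge0$, then
\[
\sup_{B_r\setminus\cS}w\le C(c,r)\int_{B_{2r}}w .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Off $\cS$ we have $\Delta|T|^2\ge2|\nabla T|^2-2m_0m_1$. Apply
Theorem~\ref{T:cross} to $|T|^2$, with $\phi$ supported in $B_{2r}$, equal to
$1$ on $B_r$, and satisfying $0\le\phi\le1$ and $|\Delta\phi|\le Cr^{-2}$.

(b) By Theorem~\ref{T:cross}, $w(x)\cosh(\sqrt c\,t)$ is weakly subharmonic on
$U\times\R$. Apply the mean value inequality on balls of radius $r$ in
$\R^{n+1}$.
\end{proof}

\section{Application to the Yang--Mills--Higgs Equations}\label{S:appl}

\begin{proof}[Proof of Theorem~\ref{T:bounds}]
Let $f$, $w$, $u$, $\theta$ and $C_0$ be as in Proposition~\ref{P:kato}. Take
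$\eta$ from Theorem~\ref{T:scalar} with $a=2\theta$ and $p=2n/\theta$, and set
$\varepsilon_0=\eta/(2C_0)$. By scaling, assume $B_\delta(y)=B_1(0)$. Let
\[
R=\min\big(\tfrac14,\sqrt{\varepsilon_0/Q_1}\,\big),\qquad
z\in B_{1/2}(0),\qquad B=B_R(z).
\]
Then $[u]_{2,B}\le C_0(\varepsilon_0+Q_1R^2)\le\eta$.

By \eqref{E:field} and \eqref{E:Q}, Corollary~\ref{C:cross}(a) applies to
$T=\Phi$ on every ball contained in $B$. It bounds $\|D_A\Phi\|_{X^2(B)}$ in
terms of $Q_1$ and $Q_2$. Hence
\begin{equation}\label{E:fX}
\|f\|_{X^2(B)}\le\|v\|_{X^2(B)}+Q_2\le C(Q_1,Q_2).
\end{equation}
In particular $u,w\in L^2(B)$, so \eqref{E:w} holds weakly on $B$ by
Theorem~\ref{T:cross}. Since $w^p=f^{2n}$, Theorem~\ref{T:scalar} and
\eqref{E:power} give
\begin{equation}\label{E:f2n}
\|f\|_{L^{2n}(B_{R/8}(z))}\le C(Q_1)\|f\|_{X^2(B)} .
\end{equation}
Covering $B_{1/2}(0)$ by $C(Q_1)$ of the balls $B_{R/8}(z)$ proves
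\eqref{E:L2n}.

By \eqref{E:fX} and \eqref{E:f2n}, both $u$ and $w$ are bounded in
$L^{2n}(B_{R/8}(z))$ by $C(Q_1,Q_2)$. So $\mu=uw$ is bounded in $L^n$ on that
ball, and H\"older's inequality gives
\[
t\,\mu_t(x)\le C(Q_1,Q_2)\qquad(x\in B_{R/16}(z),\ t\le R/16).
\]
Lemma~\ref{L:mean} with $\rho=R/16$ now bounds $w$ almost everywhere on
$B_{R/16}(z)$. As $w$ is continuous off $\cS$, this proves \eqref{E:sup}.
\end{proof}

\begin{remark}\label{R:constants}
The interior estimates on cubes in \cite{SU} follow by covering with balls. If
$Q_1'=\sup(2|\Phi|+|Q_{\Phi\Phi}(\Phi)|)$ is the constant of Theorem~10 there,
then \eqref{E:Q} holds with $Q_1=Q_1'+Q_1'^2$ and the same $Q_2$. That theorem
has $Q_2$ on the right of the $L^{2n}$ estimate in its proof, and $Q_2^2$ in its
statement. Both forms are true. Take $B_\delta(y)=B_1$. If $Q_2\ge1$, then
$Q_2\le Q_2^2$. If $Q_2\le1$, then \eqref{E:sup} gives $|v|\le C(Q_1)$ on
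$B_{3/4}\setminus\cS$. So $-\Delta|v|^2\le C(Q_1)|v|^2$ there by
\eqref{E:bochner}, and Corollary~\ref{C:cross}(b) gives
$\sup_{B_{1/2}\setminus\cS}|v|\le C(Q_1)\|v\|_{L^2(B_1)}$, with no term in
$Q_2$ at all.
\end{remark}

The higher derivatives are handled by the standard Bochner induction, which
Corollary~\ref{C:cross} allows us to run as though $\cS$ were empty.

\begin{proposition}\label{P:higher}
If $\|F\|_{X^2(\Omega)}\le\varepsilon_0$, then $|\nabla^kv|$ is bounded on
$K\setminus\cS$ for every $k\ge0$ and every compact $K\subset\Omega$.
\end{proposition}

\begin{proof}
The case $k=0$ is \eqref{E:sup}. Let $k\ge1$, assume the claim for all lower
orders, and work in an open set $U\Subset\Omega$. Differentiate
\eqref{E:bochner}, using $[\Delta_A,\nabla]T=F*\nabla T+\nabla F*T$, to get
\[
\Delta_A\nabla^mv=\sum_{i+j=m}\nabla^iv*\nabla^jv+\nabla^m\big(L(\Phi)v\big)
\qquad(m\ge0).
\]
Since $L$ is equivariant, the chain rule holds for covariant derivatives of
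$L(\Phi)$. Also $\Phi$ is bounded, and $\nabla^i\Phi$ is a component of
$\nabla^{i-1}v$ for $i\ge1$. So on $U\setminus\cS$, for some constant $c$,
\[
|\Delta_A\nabla^{k-1}v|\le c,\qquad |\Delta_A\nabla^kv|\le c\,w_k,
\qquad\text{where } w_k=(1+|\nabla^kv|^2)^{1/2}.
\]
The first bound and Corollary~\ref{C:cross}(a) show that
$w_k\in L^2_{\rm loc}(U)$. The second, together with
$|dw_k|\le|\nabla^{k+1}v|$, gives
\[
w_k\Delta w_k=|\nabla^{k+1}v|^2-|dw_k|^2
+\langle\Delta_A\nabla^kv,\nabla^kv\rangle\ge-c\,w_k^2 .
\]
By Corollary~\ref{C:cross}(b), $w_k$ is bounded on $K\setminus\cS$ for every
compact $K\subset U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Proposition~\ref{P:higher} and the bound on $\Phi$, the hypothesis of
Theorem~\ref{T:radial} in the appendix holds on $\Omega_0$. That theorem
provides $g$ and the smooth extension. The extension satisfies \eqref{E:field}
on the dense set $\Omega_0\setminus\cS$, and hence on $\Omega_0$.
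\end{proof}

The small energy theorem for stationary solutions (\cite{TT}, and Theorem~11 of
\cite{SU}) follows in the usual way.

\begin{corollary}\label{C:stationary}
Suppose that the solution is stationary and $Q\ge0$. Let $\Omega_0$ be an open
convex set at distance at least $R>0$ from $\R^n\setminus\Omega$. If
$R^{4-n}\mathcal A(A,\Phi)\le|B_1|\,\varepsilon_0^2$, then the conclusion of
Theorem~\ref{T:main} holds on $\Omega_0$.
\end{corollary}

\begin{proof}
For $B_r(x)\subset\Omega_0$ we have
$r^{4-n}\int_{B_r(x)}e\le R^{4-n}\mathcal A(A,\Phi)$. This follows from
Proposition~\ref{P:mono} if $r\le R$, and from $n\ge4$ if $r>R$. Hence
$\|F\|_{X^2(\Omega_0)}\le\varepsilon_0$, and Theorem~\ref{T:main} applies with
$\Omega_0$ in place of $\Omega$.
\end{proof}

\appendix
\section{Radial Gauges}

The field equations are not used here. The radial gauge formula below is
classical (see \cite{U}), and so is the use of the equation for $dg$ to extend
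a gauge transformation (see \cite{Ti}).

\begin{lemma}\label{L:extend}
Let $U\subset\R^n$ be open, and let $Z\subset U$ be relatively closed with
$\cH^{n-1}(Z)=0$. Suppose that $h\in C^\infty(U\setminus Z)$ and each of its
partial derivatives is bounded on $K\setminus Z$ for every compact
$K\subset U$. Then $h$ extends smoothly to $U$.
\end{lemma}

\begin{proof}
The projection of $Z$ to each coordinate hyperplane is a null set, so almost
every line parallel to an axis misses $Z$. Integration by parts along these
lines shows that the classical derivatives of $h$ are its weak derivatives on
$U$. Thus $h\in W^{k,\infty}_{\rm loc}(U)$ for all $k$.
\end{proof}

\begin{theorem}\label{T:radial}
Let $\Omega$ be convex, and let $(A,\Phi)$ be any smooth pair on
$\Omega\setminus\cS$. Suppose that $|\nabla^kF|$ and $|\nabla^k\Phi|$ are
bounded on $K\setminus\cS$ for every $k\ge0$ and every compact
$K\subset\Omega$. Then there is a smooth $g\colon\Omega\setminus\cS\to G$ such
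that $\tilde A=g^{-1}dg+g^{-1}Ag$ and $\tilde\Phi=g^{-1}\Phi$ extend smoothly
to $\Omega$.
\end{theorem}

\begin{proof}
Place the origin at a point of $\Omega\setminus\cS$, and let
\[
Z=\{x\in\Omega:\text{the segment }[0,x]\text{ meets }\cS\}
\]
be the shadow of $\cS$. It is relatively closed and contains $\cS$. It lies in
the image of $\cS\times[1,\infty)$ under the locally Lipschitz map
$(x,\lambda)\mapsto\lambda x$. So it has Hausdorff dimension at most $n-3$, and
$\cH^{n-1}(Z)=0$.

The open set $\Omega\setminus Z$ is star-shaped. Parallel transport along rays
from the origin defines a smooth $g\colon\Omega\setminus Z\to G$ for which
$\sum_ix^i\tilde A_i=0$. In this gauge
$\sum_ix^i\tilde F_{ij}=\tilde A_j+\sum_ix^i\partial_i\tilde A_j$, and
therefore
\begin{equation}\label{E:radial}
\tilde A_j(x)=\sum_i\int_0^1t\,x^i\tilde F_{ij}(tx)\,dt
\qquad(x\in\Omega\setminus Z).
\end{equation}

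Fix a compact convex set $K\subset\Omega$ containing $0$. Let $\mathcal T$ be
the family of all the tensors $\tilde\nabla^k\tilde F$ and
$\tilde\nabla^k\tilde\Phi$, $k\ge0$. We claim that, for every $m$, the partial
derivatives of order at most $m$ of $\tilde A$ and of each $T\in\mathcal T$ are
bounded on $K\setminus Z$. For any given $m$, the claim for $\tilde F$ implies
the claim for $\tilde A$, by differentiating \eqref{E:radial}. For $m=0$, the
claim for $\mathcal T$ is the hypothesis, since norms are gauge invariant. To
pass from $m$ to $m+1$, use
\[
\partial_jT=\tilde\nabla_jT-\tilde A_j\cdot T,\qquad\tilde\nabla T\in\mathcal T .
\]
This proves the claim. By Lemma~\ref{L:extend}, $\tilde A$ and $\tilde\Phi$
extend smoothly to $\Omega$.

It remains to extend $g$ over $Z\setminus\cS$. On $\Omega\setminus Z$ we have
\[
dg=g\tilde A-Ag .
\]
Here $g$ is bounded, and both $A$ and $\tilde A$ are smooth on
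$\Omega\setminus\cS$. By induction, every derivative of $g$ is bounded on
$K\setminus Z$ for each compact $K\subset\Omega\setminus\cS$.
Lemma~\ref{L:extend}, with $U=\Omega\setminus\cS$, extends $g$ smoothly to
$\Omega\setminus\cS$. By continuity, the extension takes values in $G$ and
carries $(A,\Phi)$ to $(\tilde A,\tilde\Phi)$.
\end{proof}

\begin{remark}
On a domain that is not convex, apply the theorem on balls. The transition
functions between the resulting gauges extend across $\cS$ by the last
paragraph of the proof. So the bundle and the fields extend together over the
whole domain, and in this form Theorem~\ref{T:main} and
Corollary~\ref{C:stationary} hold without convexity.
\end{remark}

\end{document}
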